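\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[all,cmtip]{xy}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\THR}{THR}
\DeclareMathOperator{\TCR}{TCR}
\DeclareMathOperator{\eq}{eq}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\coind}{coind}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tE}{\widetilde{E}}

\begin{document}

\begin{center}\LARGE
A short proof of the formula for the geometric fixed-points of real topological cyclic homology
\end{center}
\begin{center}
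Claude\\
Autonomous unpublished manuscript
\end{center}

{\let\thefootnote\relax\footnotetext{\emph{2020 Mathematics Subject Classification:} Primary 19D55; Secondary 55P91}}

\begin{abstract}
We give a short proof of the formula of Dotto, Moi and Patchkoria for the geometric fixed-points of real topological cyclic homology. We pass to a cofinal Frobenius tower which sees only one conjugacy class of reflections in each dihedral group. In this tower the restriction and Frobenius maps form pullback squares, so their equaliser can be read off from the first stage. The argument treats all primes together, requires no calculation of real TR, and uses weaker boundedness assumptions than the original proof.
\end{abstract}

\section*{Introduction}

When a ring spectrum $A$ carries an anti-involution, its topological Hochschild homology refines to an $O(2)$-spectrum $\THR(A)$, and its topological cyclic homology \cite{BHM} refines to a genuine $\Z/2$-spectrum $\TCR(A;p)$, introduced by H{\o}genhaven \cite{Hog}. The geometric fixed-points of $\TCR$ are of particular interest because of their identification with normal L-theory, announced by Harpaz, Nikolaus and Shah (see \cite[\S1.1]{QS}). Dotto, Moi and Patchkoria \cite{DMP} expressed these geometric fixed-points in terms of $\THR(A)^{\phi\Z/2}$, and their formula underlies the calculations of \cite{DMP,Dot,Read}. The purpose of this note is to give a short proof of it.

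Let $\Z/2\leq O(2)$ be generated by complex conjugation. Its Weyl group is the group $C_2$ generated by the half-turn. We regard $A^{\phi\Z/2}$ as a left and a right $A$-module through the Frobenius actions, which are recalled in \S\ref{sec:rings}.

\begin{theoremA}\label{thm:rings}
Let $A$ be a ring spectrum with anti-involution. If $p$ is odd, there are natural equivalences
\[
\TCR(A;p)^{\phi\Z/2}\simeq\THR(A)^{\phi\Z/2}\simeq A^{\phi\Z/2}\otimes_AA^{\phi\Z/2}.
\]
If $\THH(A)$ is bounded below, for instance if $A$ is connective, there is a natural equivalence
\[
\TCR(A;2)^{\phi\Z/2}\simeq\eq\Big(f,r\colon\big(A\otimes_{N_e^{C_2}A}N_e^{C_2}(A^{\phi\Z/2})\big)^{C_2}\rightrightarrows A^{\phi\Z/2}\otimes_AA^{\phi\Z/2}\Big).
\]
Here $f$ and $r$ are the canonical maps to the underlying spectrum and to the $C_2$-geometric fixed-points, both of which are identified with $A^{\phi\Z/2}\otimes_AA^{\phi\Z/2}$ in the standard way.
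\end{theoremA}

As in \cite{DMP}, this is the case $T=\THR(A)$ of a statement about real cyclotomic spectra.

\begin{theoremA}\label{thm:cyc}
Let $T$ be a real $p$-cyclotomic spectrum. If $p$ is odd, the projection $\TCR(T;p)\to T$ is an equivalence on $\Z/2$-geometric fixed-points. If $p=2$ and the underlying spectrum of $T$ is bounded below, there is a natural equivalence
\[
\TCR(T;2)^{\phi\Z/2}\simeq\eq\big(f,r\colon(T^{\phi\Z/2})^{C_2}\rightrightarrows T^{\phi\Z/2}\big).
\]
\end{theoremA}

The difficulty at the prime $2$ is that the dihedral group $D_{2^n}$ has two conjugacy classes of reflections. The proof in \cite{DMP} keeps track of both. Using a pushout of classifying spaces from \cite{LW}, it identifies $(T^{C_{2^n}})^{\phi\Z/2}$ inductively with a fibre product of $2n$ copies of $(T^{\phi\Z/2})^{C_2}$. It determines the restriction $R$, the Frobenius $F$ and the Weyl action on this fibre product, and then constructs a pro-inverse to the projection onto half of the factors.

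We discard one of the two classes at the outset, by localising at a suitable family of subgroups. This does not change the limit over $F$, because the reflections of $D_{2^n}$ all become conjugate in $D_{2^{n+1}}$. In the resulting tower the squares formed by $R$ and $F$ are pullbacks, because the centraliser of a reflection does not grow with $n$. The formula then follows formally, without identifying any term of the tower beyond the first two.

\paragraph*{Earlier work.}
Our argument owes several things to \cite{DMP}. The map $M_1\to P_1$ of \S\ref{sec:tower} is the map called $c$ there. A posteriori, our tower $P$ is the tower of half fibre products of \cite[Theorem 2.13]{DMP}, and Lemma \ref{lem:formal} is a version of the last step of their proof. What is new is the direct definition of $P$, which makes the intervening calculations unnecessary. The proof of Proposition \ref{prop:key} is an instance of the classical argument with adjacent families behind the tom Dieck splitting, see \cite[Chapter V]{LMS}.

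A different route starts from the comparison of genuine and Borel real cyclotomic spectra due to Quigley and Shah \cite{QS}. An equaliser formula in that setting, attributed to Harpaz, Nikolaus and Shah, is stated in \cite[Appendix A]{QS}, and Boelens \cite{Boe} has used the results of Quigley and Shah to reprove the formula of \cite{DMP}. We use neither that comparison nor the Tate orbit lemma.

\paragraph*{The boundedness hypothesis.}
Theorem \ref{thm:cyc} is proved in \cite[Corollary 2.5 and Theorem 2.14]{DMP} under the assumption that all fixed-point spectra of $T$ have a common lower bound, and the result for rings is obtained by specialisation. Our two theorems therefore contain the formulas in the full generality in which they are proved there.

The introduction of \cite{DMP} words the assumption for rings as a lower bound on $A$ and $A^{\Z/2}$. For odd $p$ this is covered by Theorem \ref{thm:rings}, which needs no bound. For $p=2$ we read it as the assumption that the proof uses, namely a lower bound on $\THR(A)$; the theorem is quoted for connective $A$ in \cite{Read}. The distinction matters, since the square-zero extension $\mathbb{S}\oplus\Sigma^{-2}\mathbb{S}$ is bounded below and its $\THH$ is not. The argument of \cite{DMP} does not apply to such rings. For them we prove the formula at the prime $2$ only with the geometric fixed-points taken before the limit that defines $\TCR$ (Theorem \ref{thm:limit}).

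\tableofcontents

\section{Preliminaries}

\subsection{Equivariant spectra}

We work in the stable $\infty$-categories of genuine equivariant spectra, so all limits, fixed-points and tensor products are derived. A family $\cF$ of subgroups of $G$ has a cofibre sequence $E\cF_+\to S^0\to\tE\cF$. If $N$ is normal in $G$ and $\cF$ consists of the subgroups not containing $N$, the geometric fixed-points of a $G$-spectrum $X$ are $X^{\phi N}=(X\otimes\tE\cF)^N$. We use the following standard facts for a finite group $G$, see \cite{LMS,MM}.

\begin{enumerate}[label=(\alph*)]
\item\label{geo} The functors $(-)^{\phi K}$, for $K\leq G$, preserve colimits and tensor products and jointly detect equivalences. The spectrum $(X\otimes\tE\cF)^{\phi K}$ is zero for $K\in\cF$ and is $X^{\phi K}$ otherwise. For $X\otimes E\cF_+$ the two cases are interchanged.

\item\label{loc} The map $X\to X\otimes\tE\cF$ is a localisation. In particular, for $\cF\subseteq\cF'$ the space of maps $X\otimes\tE\cF\to X\otimes\tE\cF'$ under $X$ is contractible, so diagrams of such maps commute coherently. For any two families, $\tE\cF\wedge\tE\cF'\simeq\tE(\cF\cup\cF')$.

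\item\label{proj} Let $q\colon G\to G/N$ be a quotient map, $\cF$ a family of subgroups of $G/N$, and $q^{-1}\cF=\{K\mid q(K)\in\cF\}$. The projection formula gives an equivalence
\[
(X^N\otimes\tE\cF)^{G/N}\simeq(X\otimes\tE(q^{-1}\cF))^G,
\]
natural in $X$ and $\cF$ and compatible with restriction to subgroups containing $N$.

\item\label{coind} For $H\leq G$ and an $H$-spectrum $V$ we have $(\coind_H^GV)^G\simeq V^H$. The double coset formula gives
\[
(\coind_H^GV)^{\phi K}\simeq\bigoplus_{gH\in(G/H)^K}V^{\phi(g^{-1}Kg)},
\]
and for $K\leq H$ the counit induces the projection onto the summand of the trivial coset.

\item\label{adams} There is a natural equivalence $(X\otimes EG_+)^G\simeq X_{hG}$.
\end{enumerate}

From now on we abbreviate $X^{\phi\Z/2}$ to $X^\phi$. The following criterion is well known.

\begin{lemma}\label{lem:limits}
Let $\dots\to Y_1\to Y_0$ be a tower of $\Z/2$-spectra. Suppose that the underlying spectra have a common lower bound, or that the underlying maps are equivalences modulo $2$. Then $(\lim Y_n)^\phi\to\lim Y_n^\phi$ is an equivalence.
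\end{lemma}

\begin{proof}
There is a natural cofibre sequence $Y_{h\Z/2}\to Y^{\Z/2}\to Y^\phi$, and fixed-points preserve limits. It therefore suffices to show that $(\lim Y_n)_{h\Z/2}\to\lim(Y_n)_{h\Z/2}$ is an equivalence.

Suppose that the underlying spectra are $b$-connective. If we replace $E\Z/2$ by its $k$-skeleton, the homotopy orbits become a finite colimit, which commutes with the limit. This changes the source and the target by $(b+k)$-connective spectra, and $k$ is arbitrary.

In the second case, replacing $Y_n$ by the fibre of $Y_n\to Y_0$, we may assume that $2$ acts invertibly on the underlying spectra, and hence on their limit. The norm then identifies homotopy orbits with homotopy fixed-points, which preserve limits.
\end{proof}

\subsection{Real cyclotomic spectra and real topological cyclic homology}

Let $\tau\in O(2)$ be complex conjugation and $\Z/2=\langle\tau\rangle$, and let $D_m=\Z/2\ltimes C_m$ be the dihedral subgroup of order $2m$. For a rotation $z$ we have
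\begin{equation}\label{eq:conj}
z\tau z^{-1}=z^2\tau.
\end{equation}
The centraliser of $\tau$ is thus $D_2=\Z/2\times C_2$, and $X^\phi$ is a genuine $C_2$-spectrum for every $O(2)$-spectrum $X$.

Fix a prime $p$. Let $q\colon O(2)\to O(2)$ be the homomorphism which fixes $\tau$ and raises rotations to the $p$-th power. We use it to identify $O(2)/C_p$ with $O(2)$ and $D_{p^{n+1}}/C_p$ with $D_{p^n}$. Let $\cR$ be the family of subgroups not containing $C_p$. Within $D_{p^n}$ it consists of the trivial subgroup and the subgroups generated by one reflection.

A \emph{real $p$-cyclotomic spectrum} is an $O(2)$-spectrum $T$ with a map $T^{\phi C_p}\to T$ of $O(2)$-spectra which restricts to an equivalence on every $D_{p^n}$. The $\Z/2$-spectra $T^{C_{p^n}}$ form a tower under the inclusions of fixed-points $F$, and the composites
\[
R\colon T^{C_{p^{n+1}}}\longrightarrow(T\otimes\tE\cR)^{C_{p^{n+1}}}\simeq(T^{\phi C_p})^{C_{p^n}}\simeq T^{C_{p^n}}
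\]
form a map of towers. For $p=2$ we also have the forgetful map $f\colon(T^\phi)^{C_2}\to T^\phi$ and the map
\begin{equation}\label{eq:r}
r\colon(T^\phi)^{C_2}\longrightarrow(T^\phi)^{\phi C_2}\simeq T^{\phi D_2}\simeq(T^{\phi C_2})^\phi\simeq T^\phi.
\end{equation}

Consider in general a tower $Y=(\dots\xrightarrow{F}Y_1\xrightarrow{F}Y_0)$ together with a map of towers $R\colon Y_{\bullet+1}\to Y_\bullet$. The equalisers $\Eq_n(Y)=\eq(F,R\colon Y_{n+1}\rightrightarrows Y_n)$ form a tower under $F$, and we set
\[
\Eq(Y)=\lim_n\Eq_n(Y)\simeq\eq(\id,R\colon\lim Y\rightrightarrows\lim Y).
\]
Real topological cyclic homology and its truncations are
\[
\TCR(T;p)=\Eq(T^{C_{p^\bullet}}),\qquad\TCR^n(T;p)=\Eq_n(T^{C_{p^\bullet}}).
\]
As usual, exchanging limits shows that one may equally take the limit over $R$ first and then equalise $F$ with the identity.

\begin{lemma}\label{lem:formal}
Suppose that for every $n\geq1$ the square
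\[
\xymatrix{Y_{n+1}\ar[r]^-R\ar[d]_F&Y_n\ar[d]^F\\ Y_n\ar[r]^-R&Y_{n-1}}
\]
is a pullback. Then all the maps $\Eq_n(Y)\to\Eq_{n-1}(Y)$ are equivalences, and hence $\Eq(Y)\simeq\Eq_0(Y)$.
\end{lemma}

\begin{proof}
Let $K_n$ be the fibre of $F\colon Y_{n+1}\to Y_n$. The fibre of $\Eq_n(Y)\to\Eq_{n-1}(Y)$ is the equaliser of the maps $K_n\to K_{n-1}$ induced by $R$ and $F$. The first is an equivalence by assumption. The second is null, since it factors through the fibre of the identity of $Y_n$. The equaliser is therefore zero.
\end{proof}

\subsection{Ring spectra with anti-involution}\label{sec:rings}

A ring spectrum with anti-involution is an orthogonal ring spectrum $A$ with a ring map $w\colon A^{op}\to A$ squaring to the identity. We view it as a genuine $\Z/2$-spectrum and take it to be flat, so that the constructions below are derived \cite{DMPR}. The norm $N_e^{\Z/2}A$ of \cite{HHR} acts on $A$ on the left by $(a\otimes b)\cdot x=axw(b)$ and on the right by $x\cdot(a\otimes b)=w(a)xb$.

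For a finite group $G$, a subgroup $H$, a normal subgroup $K$ and an $H$-spectrum $V$, the diagonal is a natural equivalence
\begin{equation}\label{eq:diag}
N_{HK/K}^{G/K}\big(V^{\phi(H\cap K)}\big)\simeq(N_H^GV)^{\phi K},
\end{equation}
see \cite[Theorem 2.35]{ABGHLM}. It is compatible with tensor products and with iteration. In particular $(N_e^{\Z/2}A)^\phi\simeq A$, so the two actions above induce left and right actions of $A$ on $A^\phi$. These are the Frobenius actions.

The $O(2)$-spectrum $\THR(A)$ is the realisation of the dihedral nerve $[k]\mapsto A^{\otimes k+1}$. Its cyclotomic structure is inverse to the diagonal, and $\TCR(A;p)$ means $\TCR(\THR(A);p)$. The next lemma shows that Theorem \ref{thm:rings} is a special case of Theorem \ref{thm:cyc}. It is due to \cite{DMPR,DMP} (see also \cite{AGH}), and we include the proof for completeness.

\begin{lemma}\label{lem:rings}
There are natural equivalences, of spectra and of $C_2$-spectra respectively,
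\[
\THR(A)^\phi\simeq A^\phi\otimes_AA^\phi,\qquad\THR(A)^\phi\simeq A\otimes_{N_e^{C_2}A}N_e^{C_2}(A^\phi).
\]
They carry the maps $f$ and $r$ of $\THR(A)$ to those of Theorem \ref{thm:rings}.
\end{lemma}

\begin{proof}
We use the edgewise subdivisions of \cite{Seg} and \cite[\S1]{BHM}. Segal's subdivision presents the $\Z/2$-spectrum $\THR(A)$ by a simplicial object which in degree $k$ is a tensor product of copies of $A$ indexed by the $(2k+2)$-th roots of unity. Combining it with the two-fold cyclic subdivision, we get a presentation of the $D_2$-spectrum $\THR(A)$ indexed by the $(4k+4)$-th roots of unity. In both cases the group permutes the factors through its action on the circle, reflections also apply $w$, faces multiply neighbouring factors, and degeneracies insert units.

In the first presentation the orbits are $\{-1\}$, $k$ free orbits, and $\{1\}$. Listing them along the lower half-circle from $-1$ to $1$ gives the bar construction for $A\otimes_{N_e^{\Z/2}A}A$, whose geometric fixed-points are $A^\phi\otimes_AA^\phi$.

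In the second presentation the orbits are $\{\pm i\}$, with stabiliser $H=\langle-\tau\rangle$, then $k$ free orbits, and $\{\pm1\}$, with stabiliser $\Z/2$. Listing them along the arc from $-i$ to $1$ gives
\[
\THR(A)\simeq N_H^{D_2}A\otimes_{N_e^{D_2}A}N_{\Z/2}^{D_2}A.
\]
By \eqref{eq:diag}, the $\Z/2$-geometric fixed-points of the three terms are $A$, $N_e^{C_2}A$ and $N_e^{C_2}(A^\phi)$. Multiplying the factor at $-i$ by its two neighbours gives the right action of the norm on $A$. Doing so at $\pm1$ gives the norm of the left Frobenius action. This is the second equivalence.

On underlying spectra the two descriptions differ by folding the lower half-circle at $-i$. This is the standard equivalence $A\otimes_{A\otimes A}(A^\phi\otimes A^\phi)\simeq A^\phi\otimes_AA^\phi$, which identifies $f$. The cyclotomic structure matches the pair of factors at $\pm z$ with the factor at $z^2$ by the diagonal, and squaring takes the arc from $-i$ to $1$ onto the lower half-circle. As diagonals are compatible with iteration, the equivalence in \eqref{eq:r} is obtained by applying $(-)^{\phi C_2}$ to each term of $A\otimes_{N_e^{C_2}A}N_e^{C_2}(A^\phi)$. This identifies $r$.
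\end{proof}

\section{The geometric fixed-points of \texorpdfstring{$\TCR$}{TCR}}

We first prove the following statement, which needs no boundedness. Theorem \ref{thm:cyc} will follow by moving the geometric fixed-points past the limit.

\begin{theorem}\label{thm:limit}
For every real $p$-cyclotomic spectrum $T$ there is a natural equivalence
\[
\lim_n\big(\TCR^n(T;p)^\phi\big)\simeq
\begin{cases}
T^\phi&\text{if $p$ is odd,}\\
\eq\big(f,r\colon(T^\phi)^{C_2}\rightrightarrows T^\phi\big)&\text{if $p=2$.}
\end{cases}
\]
For odd $p$ it is induced by the projection to $T$.
\end{theorem}

\subsection{A cofinal tower}\label{sec:tower}

For $n\geq0$ consider the two families of subgroups of $D_{p^n}$
\begin{align*}
\cA_n&=\{K\mid K\text{ contains no reflection}\},\\
\cB_n&=\{K\mid K\text{ contains no $D_{p^n}$-conjugate of }\tau\}.
\end{align*}
They agree if $p$ is odd or $n=0$. For an $O(2)$-spectrum $X$ we set
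\[
M_n(X)=(X\otimes\tE\cA_n)^{D_{p^n}},\qquad P_n(X)=(X\otimes\tE\cB_n)^{D_{p^n}}.
\]
By \ref{proj} we have $M_n(X)\simeq(X^{C_{p^n}})^\phi$, so $M$ is the tower that we want to understand.

Clearly $\cA_n\subseteq\cB_n$. Every element of $C_{p^n}$ has a square root in $C_{p^{n+1}}$, so by \eqref{eq:conj} every reflection of $D_{p^n}$ is conjugate to $\tau$ in $D_{p^{n+1}}$. This says that $\cB_{n+1}$ restricts to $\cA_n$ on $D_{p^n}$. Alternately restricting the group and enlarging the family, we obtain a tower
\begin{equation}\label{eq:tower}
\dots\to M_2(X)\to P_2(X)\to M_1(X)\to P_1(X)\to M_0(X)=P_0(X),
\end{equation}
natural in $X$. The composites $M_{n+1}\to M_n$ are the maps $F$, and we also write $F$ for the composites $P_{n+1}\to P_n$.

Next we define $R$ on this tower. A subgroup $K\leq D_{p^{n+1}}$ which contains $C_p$ is the full preimage of $q(K)$. It therefore contains a reflection, or a conjugate of $\tau$, exactly when $q(K)\leq D_{p^n}$ does. In other words, as families of subgroups of $D_{p^{n+1}}$,
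\[
\cR\cup\cA_{n+1}=\cR\cup q^{-1}\cA_n,\qquad\cR\cup\cB_{n+1}=\cR\cup q^{-1}\cB_n.
\]
Thus \ref{loc} and \ref{proj} give equivalences
\[
M_{n+1}(X\otimes\tE\cR)\simeq M_n(X^{\phi C_p}),\qquad P_{n+1}(X\otimes\tE\cR)\simeq P_n(X^{\phi C_p}),
\]
which commute with all the maps of \eqref{eq:tower}. For a real $p$-cyclotomic spectrum $T$, the map $T\to T\otimes\tE\cR$ and the cyclotomic structure now define a map $R$ of the tower \eqref{eq:tower}, which lowers the index $n$ by one. On $M(T)$ it is the usual map $R$. The towers $M(T)$ and $P(T)$ are both cofinal in \eqref{eq:tower}, so their limits are equivalent compatibly with $R$, and
\begin{equation}\label{eq:cofinal}
\lim_n\big(\TCR^n(T;p)^\phi\big)\simeq\Eq(M(T))\simeq\Eq(P(T)).
\end{equation}

\begin{prop}\label{prop:key}
Put $P_{-1}(T)=0$. The square
\[
\xymatrix{P_{n+1}(T)\ar[r]^-R\ar[d]_F&P_n(T)\ar[d]^F\\ P_n(T)\ar[r]^-R&P_{n-1}(T)}
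\]
is a pullback for all $n\geq1$, and also for $n=0$ if $p$ is odd.
\end{prop}

\begin{proof}
Let $X=T\otimes E\cR_+$. By the definition of $R$, the map between the horizontal fibres is $F\colon P_{n+1}(X)\to P_n(X)$. This includes the case $n=0$, as $P_0(X)\simeq T^\phi=P_0(T)$.

Write $G=D_{p^{n+1}}$ and $H=D_{p^n}$, and consider the $G$-spectrum $U=X\otimes\tE\cB_{n+1}$ and the $H$-spectrum $V=X\otimes\tE\cB_n$. The map $F$ is obtained by taking $G$-fixed-points of the map
\[
u\colon U\longrightarrow\coind_H^GV
\]
adjoint to the canonical map $U|_H\to V$. We show that $u$ is an equivalence on all geometric fixed-points.

By \ref{geo}, $U^{\phi K}$ vanishes unless $K$ lies in $\cR$ but not in $\cB_{n+1}$, that is, unless $K$ is $G$-conjugate to $\Z/2$. In the same way, $V^{\phi K}$ vanishes unless $K$ is $H$-conjugate to $\Z/2$. By \ref{coind}, it therefore suffices to consider $K=\Z/2$.

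A coset $gH$ contributes to $(\coind_H^GV)^\phi$ only if $g^{-1}\tau g=h^{-1}\tau h$ for some $h\in H$, in which case $gh^{-1}$ centralises $\tau$. The centraliser of $\tau$ in $G$ is $\Z/2$ for odd $p$ and $D_2$ for $p=2$. By the assumption on $n$ it is contained in $H$, so only the trivial coset contributes. Hence $u^\phi$ is the canonical map $U^\phi\to V^\phi$, which is the identity of $X^\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
By \eqref{eq:cofinal} we have to compute $\Eq(P(T))$. For odd $p$, Proposition \ref{prop:key} allows us to apply Lemma \ref{lem:formal} to the tower which starts at $P_{-1}(T)=0$. This gives
\[
\Eq(P(T))\simeq\eq(P_0(T)\rightrightarrows0)=T^\phi.
\]
For $p=2$ we apply it to the tower which starts at $P_0(T)$, and obtain
\[
\Eq(P(T))\simeq\eq\big(F,R\colon P_1(T)\rightrightarrows P_0(T)\big).
\]
The family $\cB_1$ consists of the subgroups of $D_2$ which do not contain $\Z/2$. So $P_1(T)=(T^\phi)^{C_2}$ by the definition of geometric fixed-points, and $F$ is the forgetful map $f$. The family $\cR\cup\cB_1$ consists of all proper subgroups of $D_2$. So $R$ is the canonical map to $T^{\phi D_2}$ followed by the cyclotomic structure, which is the map $r$ of \eqref{eq:r}.
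\end{proof}

\subsection{The bounded below case}

\begin{proof}[Proof of Theorem \ref{thm:cyc} for bounded below $T$]
Let $p$ be any prime, and suppose that the underlying spectrum of $T$ is $b$-connective. The restriction of $\cR$ to $C_{p^{n+1}}$ is the trivial family, so \ref{adams} gives fibre sequences of underlying spectra
\[
T_{hC_{p^{n+1}}}\longrightarrow T^{C_{p^{n+1}}}\xrightarrow{\ R\ }T^{C_{p^n}}.
\]
By induction every $T^{C_{p^n}}$ is $b$-connective, and so every $\TCR^n(T;p)$ has a $(b-1)$-connective underlying spectrum. Lemma \ref{lem:limits} gives
\begin{equation}\label{eq:exchange}
\TCR(T;p)^\phi\simeq\lim_n\big(\TCR^n(T;p)^\phi\big),
\end{equation}
and Theorem \ref{thm:limit} completes the proof.
\end{proof}

\subsection{The odd primary case}

It remains to remove the lower bound when $p$ is odd.

\begin{proof}[Proof of Theorem \ref{thm:cyc} for odd $p$]
We claim that Lemma \ref{lem:formal} applies to the tower of underlying spectra $T^{C_{p^n}}/2$. On the fibres of $R$, the Frobenius is the map $X^{C_{p^{n+1}}}\to X^{C_{p^n}}$, where now $X=(T\otimes E\cR_+)/2$. As $p$ acts invertibly on $X$, fact \ref{adams} and the norm give $X^{C_{p^n}}\simeq X_{hC_{p^n}}\simeq X^{hC_{p^n}}$. The forgetful map thus identifies $\pi_*(X^{C_{p^n}})$ with the invariants $(\pi_*X)^{C_{p^n}}$. These are all of $\pi_*X$, because the action extends to the connected group $S^1$. So $F$ is an equivalence on the fibres of $R$, which proves the claim.

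It follows that the maps $\TCR^n(T;p)\to\TCR^{n-1}(T;p)$ are underlying equivalences modulo $2$. The second case of Lemma \ref{lem:limits} gives \eqref{eq:exchange}, and we conclude by Theorem \ref{thm:limit}.
\end{proof}

Together with Lemma \ref{lem:rings}, this also proves Theorem \ref{thm:rings}.

\end{document}
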